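\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\gb}{\bar g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\dq}{\frac{\dd^4q}{(2\pi)^4}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{hypot}{Hypothesis}

\title{The renormalized $\phi^4_4$--trajectory\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

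\begin{abstract}
We construct the renormalized $\phi^4$--trajectory in four dimensions at
small positive coupling. Its $\beta$--function and its potential solve
the full, momentum dependent flow equation exactly. The potential is a
thermodynamic limit of Gaussian integrals and is analytic in the field.
Wieczerkowski's running coupling expansion is proved to be asymptotic to
this solution to all orders. The uniqueness of the formal trajectory does
not survive. A continuum of exact trajectories has the same expansion,
with $\beta$--functions that differ by a power of $g$ times
$\exp(-32\pi^2/3g)$.
\end{abstract}

\section{Introduction}

Let $\phi$ be a massless real scalar field on $\R^4$, and let $R_L$ be
Wilson's renormalization group transformation with a heat kernel cutoff.
Wieczerkowski \cite{W} characterized the renormalized $\phi^4$--theory as
a $\beta$--function $\beta(g)$ and a potential $V(\phi,g)$ subject to two
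conditions:\\[2mm]
I) To first order in $g$, the potential is $\frac{g}{4!}\int\phi^4$ plus
local quadratic terms.\\[1mm]
II) $R_LV(\cdot,g(1))=V(\cdot,g(L))$ whenever
$L\,\dd g/\dd L=\beta(g)$.\\[2mm]
He proved that, once the meaning of $g$ is fixed, exactly one pair of
formal power series meets them. He left open what the scheme yields
outside perturbation theory.

We show that I) and II) are met by actual functions of $g$ on an interval
$(0,g_*]$, without truncation or approximation of the flow equation. The
formal series are the asymptotic expansions of these functions. We also
show that I) and II) have a continuum of such solutions, and we compute
the exponentially small differences within this family.

The closest earlier results concern the infrared behaviour of the
critical theory. Gaw\c{e}dzki and Kupiainen \cite{GK} proved its
asymptotic freedom on the lattice. Feldman, Magnen, Rivasseau and
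S\'en\'eor \cite{FMRS} did so in the continuum, and proved Borel
summability of the correlation functions of the cutoff model.
Bauerschmidt, Brydges and Slade \cite{BBS} determined logarithmic
corrections to scaling. Infrared freedom is therefore not new. What we
add is an exact Euclidean invariant curve of the continuous
renormalization group, the expansion of all its vertices to all orders in
the running coupling, and its non--uniqueness. To our knowledge,
trajectories in the sense of II) have been constructed for local
$\phi^4$--theory only in approximations such as the hierarchical one
\cite{Wh}. Kopper and Wang \cite{KW} recently related non--perturbative
solutions of the flow equations to perturbation theory, in the mean field
approximation.

\section{Renormalization group}

\begin{defin}
For $L\ge1$ put
\begin{gather}
(R_LV)(\psi)=-\log\int\dd\mu_{\Gamma_L}(\xi)\,e^{-V(S_L\psi+\xi)}
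+\mathrm{const.},\label{RG}\\
\widetilde\Gamma_L(p)=\int_1^{L^2}\dd\alpha\,e^{-\alpha p^2},\qquad
(S_L\psi)(x)=L^{-1}\psi(x/L),\nonumber
\end{gather}
where $\mu_\Gamma$ is the centred Gaussian measure with covariance
$\Gamma$.
\end{defin}

This is the semigroup used in \cite{W}. On a torus $\Lambda$, (\ref{RG})
is an ordinary integral over smooth periodic fields, and $R_LV$ lives on
$\Lambda/L$. We apply it to
\begin{equation}
V^0(\psi)=\int_\Lambda\Big\{\frac{\lambda_0}{4!}\psi^4
+\frac{\mu_0}{2}\psi^2+\frac{\zeta_0}{2}(\partial\psi)^2\Big\},
\qquad\lambda_0>0,\quad|\zeta_0|<\tfrac12 .
\end{equation}
The integral converges because $p^2\widetilde\Gamma_L(p)\le1$. From now
on the variable scale factor is written $e^t$, and $L$ is a fixed large
integer, chosen in Section 4.

The vertex $V^\Lambda_n(p,t)$ is the $n$--th derivative of $R_{e^t}V^0$
at $\psi=0$ in the directions $e^{ip_1x},\dots,e^{ip_nx}$, divided by the
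volume of $e^{-t}\Lambda$. Here $n$ is even, $\sum p_i=0$, and the $p_i$
lie in the dual lattice.

\begin{defin}
The thermodynamic limit $V_n(p,t)$ exists if
$V_n^\Lambda(p^N,t)\to V_n(p,t)$ for $\Lambda=\R^4/L^N\cL_0$ and
$N\to\infty$, whenever $\cL_0$ is a sublattice of $\Z^4$ of finite index
and $p^N\to p$.
\end{defin}

The flow equation of Wilson and Polchinski \cite{WK,P}, expanded in the
field and integrated in $t$, reads
\begin{equation}
V_n(t)=T_tV_n(0)+\int_0^t\dd s\;T_{t-s}J_n(s),\qquad
J_n=\Delta V_{n+2}-Q_n,\label{flow}
\end{equation}
with
\begin{align}
(T_sF)(p)&=e^{(4-n)s}F(e^{-s}p),\nonumber\\
(\Delta V_{n+2})(p)&=\int\dq\,e^{-q^2}\,V_{n+2}(p,q,-q),\label{ops}\\
Q_n(p)&=\sum_\pi e^{-p_\pi^2}\,
V_{|\pi|+1}\big((p_i)_{i\in\pi},-p_\pi\big)\,
V_{n-|\pi|+1}\big((p_i)_{i\notin\pi},p_\pi\big).\nonumber
\end{align}
The sum runs over all subsets $\pi\subset\{1,\dots,n\}$ of odd size, and
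$p_\pi=\sum_{i\in\pi}p_i$. The torus vertices satisfy (\ref{flow}) with
the $q$--integral replaced by its Riemann sum over the dual lattice.

\begin{defin}
A scaling pair consists of a function $\beta(g)$ and vertices $V_n(p,g)$
with
\begin{equation}
\Big\{\beta(g)\frac{\partial}{\partial g}
+\sum_ip_i\frac{\partial}{\partial p_i}+n-4\Big\}V_n=J_n,
\qquad n=2,4,\dots\label{pair}
\end{equation}
\end{defin}

This is condition II) in infinitesimal form, that is, equation (2.10) of
\cite{W} expanded in the field.

Let $\cB_n$ be the space of Bose symmetric, $O(4)$--invariant holomorphic
functions on the tube $\{\sum p_i=0,\ \sum|\mathrm{Im}\,p_i|<1/(2L)\}$
for which
\[
\|F\|=\sup_p|F(p)|\prod_{i=1}^n(1+|p_i|)^{-3}
\]
is finite. We split off the relevant and marginal couplings by writing
\begin{equation}
V_2=\mu+\zeta p^2+W_2,\qquad V_4=\lambda+W_4,\qquad
V_n=W_n\quad(n\ge6),\label{split}
\end{equation}
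with $W_2=O(|p|^4)$ and $W_4=O(|p|^2)$ at $p=0$. The $W_n$ are called
remainders.

\begin{lem}\label{lemops}
The operator $\Delta$, the bilinear terms of $Q_n$, and the splitting
(\ref{split}) are bounded on the spaces $\cB_n$. Remainders satisfy
$\|T_sW\|\le C_Le^{-2s}\|W\|$ for $s\ge0$.
\end{lem}

\begin{proof}
The arguments in (\ref{ops}) stay in the tubes, because
$|\mathrm{Im}\,p_\pi|$ is bounded by the sum of $|\mathrm{Im}\,p_i|$ over
$\pi$ and also by the sum over its complement. The Gaussians absorb the
weights of $q$ and $p_\pi$. The splitting is bounded by Cauchy's
estimate. The last claim is clear for $n\ge6$. With $|p|=\max|p_i|$, the
Schwarz lemma gives
\[
|W_2(p)|\le C_L\|W_2\|\,|p|^4(1+|p|)^2,\qquad
|W_4(p)|\le\frac{C_L\|W_4\|\,|p|^2}{(1+|p|)^2}\prod_i(1+|p_i|)^3 .
\]
Now replace $p$ by $e^{-s}p$.
\end{proof}

\section{$\phi^4$--theory}

We take $g=V_4(0,g)$ as the coupling. For this choice, Theorem 3.2 of
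\cite{W} states that (\ref{pair}) has exactly one solution in formal
power series $\sum_{r\ge1}\beta_rg^r$ and $\sum_{r\ge1}V_{n,r}\,g^r$ with
the following properties. The $V_{n,r}$ are Bose symmetric,
$O(4)$--invariant and smooth. They and their derivatives are
$O(\exp(\epsilon\sum p_i^2))$ for every $\epsilon>0$. They vanish for
$n>2r+2$. Finally, $V_{4,1}=1$ and $V_{2,1}$ is affine in $p^2$. This
solution has $\beta_1=0$ and $\beta_2=-b$, where
\[
b=3\omega,\qquad\omega=\int\dq\,e^{-q^2}=\frac1{(4\pi)^2}.
\]

\begin{thm}\label{main}
For every sufficiently small $\lambda_0>0$ there are real numbers
$\mu_0,\zeta_0$ such that the thermodynamic limit $V_n(p,t)$ exists for
all $t\ge0$. For large $t$ the coupling $g=\lambda(t)$ decreases strictly
to zero. Regard $\beta=\dd\lambda/\dd t$ and the $V_n$ as functions of
$g\in(0,g_*]$.

(A) These functions are smooth in $g$ and form a scaling pair. The
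vertices lie in $\cB_n$, and with a constant $C_*$ independent of $n$ and
$g$,
\begin{equation}
\|V_n(g)\|\le n!\,(C_*g^{1/4})^n.\label{A}
\end{equation}

(B) The formal trajectory is their asymptotic expansion. For all $n$ and
$k$,
\[
\Big|\beta(g)-\sum_{r=1}^k\beta_rg^r\Big|
+\Big\|V_n(g)-\sum_{r=1}^kV_{n,r}\,g^r\Big\|\le C_{n,k}\,g^{k+1}.
\]

(C) For each $\sigma\in[0,\frac14]$ there is a scaling pair
$(\beta^\sigma,V^\sigma)$ with $V^\sigma_4(0,g)=g$, which is also a
thermodynamic limit of Gaussian integrals. It has the same asymptotic
expansion at every real momentum, and for some $c_*>0$
\[
\frac{\beta^\sigma(g)}{\beta(g)}
=1-\sigma\,c_*\,g^{2\beta_3/b^2}e^{-2/(bg)}\,\big(1+O(g)\big).
\]
\end{thm}

By (\ref{A}), the expansion of $V(\psi,g)$ in powers of the field
converges for every Schwartz function $\psi$ such that
$g^{1/4}\int(1+|p|)^3|\widetilde\psi(p)|\,\dd^4p$ is small enough. In
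\cite{W} this expansion was formal as well.

\medskip\noindent{\large Outline of the proof\/:}
The system (\ref{flow}) does not close, since $V_{n+2}$ drives $V_n$. The
bound (\ref{A}) removes this obstacle, because to any given accuracy in
$g$ only finitely many vertices matter. We obtain (\ref{A}) from a
polymer representation, for as long as $\lambda,\mu,\zeta$ stay in a
suitable window (Sections 4.1--4.4). This part contains no perturbation
theory. The flow equation then controls $\lambda,\mu,\zeta$, and shows
that $\mu_0,\zeta_0$ can be chosen so that the window is never left
(Section 4.5). It also yields the expansion (Section 4.6). Part (C)
follows from a symmetry of the flow (Section 5).

The polymer method goes back to Brydges and Yau \cite{BY}. Small sets,
their normalization, Sobolev weights for large fields, and fields of size
$g^{-1/4}$ are taken from that work and its successors \cite{BDH,B}. The
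tuning is a two dimensional version of the argument of Bleher and Sinai
\cite{BS}, in the form of Wa\.zewski's retract principle.

\section{Proof of the Theorem}

In Sections 4.1--4.4, $C$ denotes absolute constants and $C_L$ constants
that depend only on $L$. We first fix $L\ge128$ large, and then small
numbers $\delta$ and $\eps_*$ depending on $L$.

\subsection{Polymers}

Let $\Lambda$ be $\R^4$ or a torus with period lattice in $L^2\Z^4$. All
estimates are uniform in $\Lambda$. Pave $\Lambda$ by closed unit cubes
$B$, called blocks, and by cubes $D$ of side $L$, called cells.

A polymer $X$ is a finite connected union of blocks, and $|X|$ is their
number. Polymers are disjoint if they share no block. A polymer is small
if $|X|<64$. Let $\bar X$ be the union of the cells containing a block of
$X$, and $|\bar X|$ the number of these cells. A walk around a spanning
tree of $X$ makes fewer than $2|X|$ visits to blocks, and $L$ consecutive
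visits meet at most $16$ cells. Hence
\begin{equation}
|\bar X|\le\min\{|X|,\;16+|X|/4\}.\label{geo}
\end{equation}
In particular $|\bar X|\le|X|/2$ unless $X$ is small.

Fields are smooth. Put
$\|\phi\|_X=\max_{|\alpha|\le3}\sup_X|\partial^\alpha\phi|$, and for real
$\phi$
\[
[\phi]_X^2=\int_X\big(\phi^2+|\nabla^6\phi|^2\big),\qquad
w(X,\phi)=\exp\int_X\big(-\phi^2+|\nabla^6\phi|^2\big).
\]
Sobolev's inequality gives $\|\phi\|_B\le C[\phi]_B$. A functional on $X$
is an even holomorphic function $F$ on $\{\|\mathrm{Im}\,\phi\|_X<1\}$,
real on real fields, with finite norm
\[
|F|_X=\sup\big\{|F(\phi+f)|/w(X,\phi):\ \phi\text{ real},\
f\text{ complex},\ \|f\|_X<1\big\}.
\]
By Liouville's theorem it depends only on the field in $X$. For disjoint
$X,Y$ we have $|FG|_{X\cup Y}\le|F|_X|G|_Y$.

\begin{defin}
Polymer data $(u,m,z,K)$ consist of real numbers $u,m$, a real symmetric
matrix $z$, and functionals $K(X)$ on the polymers $X$, covariant under
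lattice translations. Put
\begin{gather*}
I(B,\phi)=\exp\Big(-\int_B\Big\{u\phi^4+m\phi^2
+\sum z_{ik}\,\partial_i\phi\,\partial_k\phi\Big\}\Big),\qquad
I^Y=\prod_{B\subset Y}I(B),\\
A(X)=K(X)+1_{|X|=1}\,I(X),\qquad
\|K\|_a=\sum_{X\supset B}a^{|X|}|K(X)|_X,
\end{gather*}
and $\|K\|=\|K\|_L$. Let $Z(Y)$ be the sum of $\prod A(X)$ over all
partitions of $Y$ into polymers. On a torus the data represent the
function $Z=Z(\Lambda)$. They are admissible if
\[
\tfrac1{100}<u<\tfrac1{10},\qquad|m|+|z|<\delta,\qquad\|K\|<\delta .
\]
\end{defin}

Suppose $\frac1{200}\le u\le\frac15$ and $|m|+|z|\le C\delta$. From
$\mathrm{Re}(\phi+f)^4\ge\phi^4/2-C|f|^4$ and Sobolev's inequality,
\begin{equation}
|P\,I(B)|_B\le C\quad\text{for every even polynomial $P$ with }
|P(\phi)|\le(1+\|\phi\|_B)^8.\label{PI}
\end{equation}

\begin{pro}\label{step}
Let $(u,m,z,K)$ be admissible, $0<\eps\le\eps_*$, $1\le\rho\le2$ and
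$1\le\tau\le L^2$. There are data $(u',m',z',K')$ on $\Lambda/L$ with
$|u'|\le4$, $|m'|+|z'|\le1$ and
\begin{equation}
\|K'\|\le\tfrac14\|K\|+C_L\,\eps^{1/2},\label{contr}
\end{equation}
such that on a torus
\[
Z'(\phi)=\mathrm{const.}\int\dd\mu_{\Gamma_{\sqrt\tau}}(\xi)\,
Z(\rho S_L\phi+\eps\xi)
\]
with a positive constant.
\end{pro}

The proof occupies the next two subsections.

\subsection{Normalization}

Call a function $F$ of the field on a small polymer normalized if
$F(0)=0$, $F^{(4)}(0)[1,1,1,1]=0$, and $F^{(2)}(0)[P,P']=0$ for all
monomials $P,P'$ in $x$ with $\deg P+\deg P'\le2$.

\begin{lem}\label{norm}
Let the data be admissible and $\eta=\|K\|$. There are data
$(u^\flat,m^\flat,z^\flat,K^\flat)$ that represent a positive multiple of
$Z$ and satisfy
\[
|u^\flat-u|+|m^\flat-m|+|z^\flat-z|\le C\eta,\qquad
\|K^\flat-K^\circ\|_{L/2}\le C_L\eta^2 .
\]
Here $\|K^\circ\|\le C\eta$, and $K^\circ(X)$ is normalized for all small
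$X$.
\end{lem}

\begin{proof}
\emph{Local parts.} Let $X$ be small. Then $K(X)/I^X$ is bounded by
$C|K(X)|_X$ on the ball $\|\phi\|_X<1$. There is a unique linear
combination $\ell_X$ of
\[
1,\quad\phi^4,\quad\phi^2,\quad\phi\,\partial_i\phi,\quad
\partial_i\phi\,\partial_k\phi,\quad\phi\,\partial_i\partial_k\phi
\]
such that $K(X)/I^X-\int_X\ell_X$ is normalized. Indeed, the conditions
on the value at $0$ and on the arguments $[1,1,1,1]$, $[1,1]$, $[1,x_i]$,
$[x_i,x_k]$, $[1,x_ix_k]$ form a triangular system, whose diagonal
entries are nonzero multiples of $|X|$. The coefficients of $\ell_X$ are
bounded by $C|K(X)|_X$.

Put $K^\circ(X)=K(X)-I^X\int_X\ell_X$ for small $X$, and
$K^\circ(X)=K(X)$ otherwise. Multiplication by $I^X$ preserves
normalization, and (\ref{PI}) gives $\|K^\circ\|\le C\eta$. The sum of
the $\ell_X$ over all small $X\supset B$ is independent of $B$. It has
the form $\alpha+\ell+\mathrm{div}\,j$, where $\alpha$ is a constant,
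$\ell$ is a combination of $\phi^4$, $\phi^2$ and
$\partial_i\phi\,\partial_k\phi$, and $j$ is a quadratic current. All
coefficients are at most $C\eta$.

\emph{Variations that preserve $Z$.} Let $B\subsetneq X$ with $X$ small,
and let $P$ be a polynomial in the field on $B$. A cover $\cY$ is a
family of disjoint polymers that do not contain $B$, that each contain a
block of $X\setminus B$, and that together contain $X\setminus B$. The
union $Y$ of $B$ and the members of $\cY$ is a polymer. The move
$(B,X,P)$ is the following variation of the activities: add $PI(B)$ to
$A(B)$, and for every cover subtract $PI(B)\prod_{Y'\in\cY}A(Y')$ from
$A(Y)$. On a torus,
\[
\frac{\partial Z}{\partial A(Y)}=Z(\Lambda\setminus Y),\qquad
Z(\Lambda\setminus B)=\sum_\cY Z(\Lambda\setminus Y)\prod_{Y'\in\cY}A(Y').
\]
So a move does not change $Z$ to first order. At $K=0$ it adds $PI(B)$ on
$B$ and $-PI^X$ on $X$.

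Let $\cN(K)$ be the sum of two families of moves. The first consists of
$(B,X,\int_B\ell_X)$ for all small $X\supsetneq B$. The second consists
of $(B,B\cup B',-\Phi)$ for all ordered pairs of blocks with a common
face, where $\Phi$ is the flux of $j$ from $B$ into $B'$. At $K=0$ the
two fluxes through a face cancel on $B\cup B'$. Hence
\begin{equation}
K(X)+\cN(0)(X)=K^\circ(X)+1_{|X|=1}\,I(X)\int_X(\alpha+\ell).\label{lin}
\end{equation}

\emph{Flow.} Keep $I$ and the polynomials fixed, and solve
$\dd K_s/\dd s=\cN(K_s)$ with $K_0=K$. As $\cN(K)(Y)$ involves $K$ only
on proper subsets of $Y$, the solution is found by successive
integration. It leaves $Z$ unchanged.

A cover has fewer than $64$ members. By translation invariance, a sum
over terms whose polymer $Y$ contains a given block equals the sum over
terms whose $B$ is that block, with an extra factor $|Y|$. Therefore, if
$1\le a\le L$ and $\|K\|_a\le1$,
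\begin{equation}
\|\cN(0)\|_a\le C_L\eta,\qquad
\|\cN(K)-\cN(0)\|_a\le C_L\eta\sum_{X\supset B}|X|\,a^{|X|}|K(X)|_X.
\label{CK}
\end{equation}
Take $a(s)=Le^{-s/10}$. In the derivative of $\|K_s\|_{a(s)}$, the
decrease of $a$ contributes $-\frac1{10}$ times the sum in (\ref{CK}).
This dominates the second bound when $C_L\delta\le\frac1{10}$. Applying
the argument to polymers of bounded size and removing the bound, we get
$\|K_s\|_{0.9L}\le C_L\eta$ for $0\le s\le1$. A second use of (\ref{CK})
gives
\[
\|K_1-K-\cN(0)\|_{0.8L}\le C_L\eta^2 .
\]

Finally, multiply every activity by $e^{-\alpha|X|}$, and define the new
couplings by $I^\flat(B)=I(B)\exp\int_B\ell$. Taylor's formula and
(\ref{PI}) give
$|e^{-\alpha}I(B)(1+\int_B(\alpha+\ell))-I^\flat(B)|_B\le C\eta^2$. Also
$|e^{-\alpha|X|}-1|\le C\eta\,(1.6)^{|X|}$. With (\ref{lin}) the claim
follows.
\end{proof}

\subsection{Integration}

In this subsection $I$ and $A$ refer to the data of Lemma \ref{norm}. Put
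$\psi=\rho S_L\phi$. The new couplings
\[
u'=\rho^4u^\flat,\qquad m'=\rho^2L^2m^\flat,\qquad z'=\rho^2z^\flat
\]
satisfy $I'(B,\phi)=I^{LB}(\psi)$ and the stated bounds.

\medskip\noindent\emph{Expansion.}
Let $h_\alpha$ be the kernel of $e^{-\alpha p^2}$ on $\Lambda$. For each
cell $D$, let $\xi_D(x)$ be the integral of $h_{\alpha/2}(x-y)$ against
white noise over $(\alpha,y)\in[1,\tau]\times D$. The $\xi_D$ are
independent and smooth, and their sum has covariance
$\Gamma_{\sqrt\tau}$. For a finite set $\cD\ne\emptyset$ of cells put
\[
k(X,\cD)=\int_{[0,1]^\cD}\prod_{D\in\cD}
\Big(\dd s_D\frac{\partial}{\partial s_D}\Big)
A\Big(X,\psi+\eps\sum_{D\in\cD}s_D\xi_D\Big),
\]
and put $k(X,\emptyset)=K^\flat(X,\psi)$. On a torus,
\[
A(X,\psi+\eps\xi)=1_{|X|=1}\,I(X,\psi)+\sum_\cD k(X,\cD).
\]

A hull $H$ of $(X,\cD)$ is a connected union of as few cells as possible
that contains $\bar X$ and $\cD$. Let $d(D,X)$ be the number of steps
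between touching cells needed to get from $\bar X$ to $D$. The number of
cells in a hull obeys
\begin{equation}
|H|\le|\bar X|+\sum_{D\in\cD}d(D,X).\label{hull}
\end{equation}
Divide $k(X,\cD)$ equally among the hulls, and call the parts $k(\gamma)$
with $\gamma=(X,\cD,H)$. Define
\begin{equation}
K'(U,\phi)=\E\sum_{\{\gamma_i\}}
I^{LU\setminus\bigcup X_i}(\psi)\prod_ik(\gamma_i).\label{Knew}
\end{equation}
The sum is finite. It runs over nonempty sets $\{\gamma_i\}$ such that
the $X_i$ are disjoint, the hulls have union $LU$, and the graph joining
hulls with a common cell is connected. Different components of such a
graph involve independent noise. Grouping the expansion of
$Z(\psi+\eps\xi)$ by components therefore proves the formula for $Z'$. It
remains to prove (\ref{contr}).

\medskip\noindent\emph{Weights.}
Let $\phi$ be real and $\|f\|_U<1$, and evaluate (\ref{Knew}) at
$\phi+f$. Then $\psi$ is replaced by $\psi+f'$, where $f'=\rho S_Lf$ and
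$\|f'\|_{LU}<2/L$. Put
$w_*(Y,\psi)=\exp\int_Y(-2L^{-2}\psi^2+2|\nabla^6\psi|^2)$. For unions of
blocks $Y\subset LU$ and real $\chi$,
\begin{align}
w_*(LU,\psi)&\le w(U,\phi)\,e^{-[\phi]_U^2/2},\label{w1}\\
w(Y,\psi+\chi)&\le w_*(Y,\psi)\,e^{2[\chi]_Y^2},\label{w2}\\
|I^Y(\psi+f')|&\le C^{|U|}\,w_*(Y,\psi).\label{w3}
\end{align}
The first holds because rescaling multiplies $\int\phi^2$ by $\rho^2L^2$
and $\int|\nabla^6\phi|^2$ by $\rho^2L^{-10}$. The second follows from
$(\psi+\chi)^2\ge\psi^2/2-\chi^2$ and the triangle inequality. For the
third, use
$u^\flat\,\mathrm{Re}(\psi+f')^4\ge3L^{-2}\psi^2-CL^{-4}$ and
$|Y|\le L^4|U|$. The quadratic terms contribute at most
$C\delta([\psi]_Y^2+L^{-2}|Y|)$, and we take $C\delta\le L^{-2}$.

\medskip\noindent\emph{Noise.}
Let $\kappa\ge1$ depend only on $L$; it is fixed below. Put
\[
\Theta_D^2=\sum_Be^{2\kappa d(D,B)}[\xi_D]_B^2 .
\]
The Gaussian decay of the heat kernel gives $\E\,\Theta_D^2\le C_L$. As
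$\Theta_D$ is a Hilbert norm of a Gaussian vector,
$\E\exp(s\Theta_D^2)\le\exp(2s\,\E\,\Theta_D^2)$ whenever
$4s\,\E\,\Theta_D^2\le1$.

Estimate the derivatives in $k(X,\cD)$ by Cauchy's formula, with circles
of radius $e^{\kappa d(D,X)/2}/(C\eps\Theta_D)$ about the real points
$s_D$. For $C$ large, the resulting complex shift of the field has norm
at most $\frac12$ on every block of $X$. By the Cauchy--Schwarz
inequality,
\[
\Big[\sum_{D\in\cD}s_D\xi_D\Big]_B^2
\le C\sum_{D\in\cD}\Theta_D^2\,e^{-\kappa d(D,B)} .
\]
Now use (\ref{w2}), and $y\le e^{y^2}$ for
$y=\eps^{1/2}\Theta_De^{-\kappa d(D,X)/4}$. This gives, for
$\cD\neq\emptyset$,
\begin{multline}
|k(X,\cD)|\le|A(X)|_X\,w_*(X,\psi)\\
\times\prod_{D\in\cD}C\eps^{1/2}e^{-\kappa d(D,X)/4}
\exp\Big(C\eps\,\Theta_D^2\sum_{B\subset X}e^{-\kappa d(D,B)/2}\Big).
\label{kbound}
\end{multline}
Also $|k(X,\emptyset)|\le|K^\flat(X)|_X\,w_*(X,\psi)$. In a term of
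(\ref{Knew}) the $X_i$ are disjoint. So the random factors multiply to at
most $\exp(C_L\eps\sum_{D\subset LU}\Theta_D^2)$. For $\eps_*$ small, the
expectation of this quantity, and even of its square, is at most
$2^{|U|}$.

\medskip\noindent\emph{Summation.}
By (\ref{w1}) and (\ref{w3}), $L^{|U|}$ times the norm of a term of
(\ref{Knew}) is at most $\prod_iv(\gamma_i)$. Here $v(\gamma)$ is
$(C_0L)^{|H|}$, divided by the number of hulls, times
\[
|K^\flat(X)|_X\quad(\cD=\emptyset),\qquad
|A(X)|_X\prod_{D\in\cD}C\eps^{1/2}e^{-\kappa d(D,X)/4}\quad
(\cD\ne\emptyset),
\]
and $C_0$ is an absolute constant. Fix a cell $D_0$ and put
$\Sigma=\sum_{\gamma:\,H\supset D_0}e^{|H|}v(\gamma)$. By translation
invariance we may replace the condition $H\supset D_0$ by
$\bar X\supset D_0$, at the cost of a factor $|H|\le2^{|H|}$.

Put $\Omega=2eC_0L$ and $\kappa=8\log\Omega$, and take $L$ so large that
$2\Omega^{1/4}\le L/2$. After using (\ref{hull}), the sum over
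$\cD\ne\emptyset$ is at most
$\exp(C\eps^{1/2}|X|)-1\le C\eps^{1/2}2^{|X|}$. With (\ref{geo}),
\begin{equation}
\Sigma\le L^4\Omega^{16}\sum_{X\supset B}\Omega^{|X|/4}
\Big\{|K^\flat(X)|_X+C\eps^{1/2}2^{|X|}|A(X)|_X\Big\}
\le C_L(\eta+\eps^{1/2}).\label{Sigma}
\end{equation}

We may assume $\Sigma\le1$. Sum $\prod v$ over all trees of overlapping
hulls with a given root $\gamma$, omitting the weight of the root. By
induction on the depth, this sum is at most $e^{\Sigma|H|}$. Hence the
terms of (\ref{Knew}) with two or more $\gamma_i$ contribute at most
\[
\sum_{\gamma:\,H\supset D_0}v(\gamma)\big(e^{\Sigma|H|}-1\big)\le\Sigma^2
\]
to $\|K'\|$. By (\ref{Sigma}), single $\gamma$ with $\cD\ne\emptyset$
contribute at most $C_L\eps^{1/2}$. In single $\gamma$ with
$\cD=\emptyset$, replacing $K^\flat$ by $K^\circ$ costs at most
$C_L\eta^2$. We are left with
\begin{equation}
\sum_{X:\,\bar X=LU}I^{LU\setminus X}(\psi+f')\,K^\circ(X,\psi+f').
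\label{linear}
\end{equation}

\medskip\noindent\emph{Contraction.}
By (\ref{geo}), the polymers in (\ref{linear}) that are not small
contribute at most
\[
L^4\max_{n\ge64}\,(C_0L)^{n/2}L^{-n}\,\|K^\circ\|\le CL^{-28}\eta .
\]
Let $X$ be small, $\chi=\psi+f'$ and $y=1+\|\phi\|_U$. We claim that
\begin{equation}
|K^\circ(X,\chi)|\le CL^{-5}y^6\,|K^\circ(X)|_X\,w_*(X,\psi).
\label{small}
\end{equation}
For $y>L/4$ this follows from the definition of the norm, since
$w\le w_*$.

For $y\le L/4$ we have $\|\chi\|_X\le2y/L\le\frac12$ and
$w_*(X,\psi)\ge1/C$. Write $\chi=\chi_0+\chi_1+\chi_2+\chi_3$, where
$\chi_0,\chi_1,\chi_2$ are the Taylor terms of degree $0,1,2$ at a point
of $X$. Integration along paths in $X$ gives
$\|\chi_r\|_X\le CyL^{-1-r}$ for $r\le3$. Expand $K^\circ(X)$ about $0$
in the unit ball, where it is bounded by $|K^\circ(X)|_X$. By
normalization, the constant term vanishes, the quadratic term contains
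only pairs $[\chi_r,\chi_{r'}]$ with $r+r'\ge3$, and the quartic term has
no part $[\chi_0,\chi_0,\chi_0,\chi_0]$. These two terms are thus
$O(y^2L^{-5})$ and $O(y^4L^{-5})$. The rest of the series is
$O(y^6L^{-6})$. This proves (\ref{small}).

The factor $y^6$ is absorbed by the exponential in (\ref{w1}). A cell has
$L^4$ blocks, and $|U|\le|X|<64$. So small polymers contribute at most
$CL^{-1}\eta$. Altogether
\[
\|K'\|\le CL^{-1}\eta+C_L(\eta^2+\eps^{1/2}),
\]
and Proposition \ref{step} follows for $L$ large and $\delta$ small.
\hfill$\Box$

\medskip
Say that a sequence of data converges if the couplings converge and
$K(X,\phi)$ converges for every fixed $X$ and $\phi$. The data may live
on $\R^4$ or on tori whose shortest period tends to infinity.

\begin{lem}\label{cont}
If admissible data converge to admissible data on $\R^4$, and $\tau$
converges, then the new data converge to the new data of the limit.
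\end{lem}

\begin{proof}
By Cauchy's estimates the functionals on a fixed polymer are locally
equicontinuous, and their derivatives converge. On a fixed polymer,
$K^\flat$ is a continuous function of finitely many such quantities. So
the data of Lemma \ref{norm} converge. For fixed $U$, the sum
(\ref{Knew}) has the same finite set of terms on $\R^4$ and on all large
tori. Realize the $\xi_D$, $D\subset LU$, with one white noise. They then
converge in probability in $\|\cdot\|_{LU}$, and so do the $k(\gamma)$.
The second moment bound after (\ref{kbound}) gives uniform integrability.
\end{proof}

\subsection{Thermodynamic limit}

Put
\[
\gb(t)=\frac1{\lambda_0^{-1}+bt},\qquad t_j=j\log L,\qquad
\eps_j=\gb(t_j)^{1/4},\qquad\nu=\mu+\frac{\omega}{2}\lambda .
\]
The absolute constant $M$ in the following hypothesis is fixed in Section
4.5. From now on $\lambda_0$ is small, depending on $L$ and $M$.

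\begin{hypot}
We say that (H) holds at time $t$ if
\[
\tfrac12\gb\le\lambda\le2\gb,\qquad|\nu|\le\gb^{3/2},\qquad
|\zeta|\le(M+e^{-t})\,\gb .
\]
\end{hypot}

\begin{lem}\label{apriori}
Suppose that (H) holds at $t_0,\dots,t_j$. Then the thermodynamic limit
exists for $0\le t\le t_{j+1}$. It lies in $\cB_n$, solves (\ref{flow}),
and satisfies
\begin{equation}
\|V_n(t)\|\le n!\,\big(C_L\,\gb(t)^{1/4}\big)^n.\label{ap}
\end{equation}
The same is true for all nearby $(\mu_0,\zeta_0)$, and $V_n(p,t)$ is
jointly continuous in $(p,t,\mu_0,\zeta_0)$.
\end{lem}

\begin{proof}
\emph{Iteration.} The function $\exp(-V^0(\phi/\eps_0))$ is represented
by data with $u=\frac1{24}$, $K=0$ and $m,z=O(\eps_0^2)$. Apply
Proposition \ref{step} repeatedly, with $\tau=L^2$, $\eps=\eps_i$ and
$\rho=\eps_i/\eps_{i+1}$. On a torus, the $i$--th data represent a
multiple of $\exp(-(R_{L^i}V^0)(\phi/\eps_i))$. As long as the preceding
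data are admissible, (\ref{contr}) gives
\begin{equation}
\|K_i\|\le4C_L\,\eps_i^{1/2}.\label{Ki}
\end{equation}
Assume inductively that the data on $\R^4$ are admissible for $i\le j$.
By Lemma \ref{cont} and (\ref{Ki}), the same holds on $\R^4/L^N\cL_0$ for
large $N$, and also for nearby $(\mu_0,\zeta_0)$.

For $t=t_j+\frac12\log\tau$, perform the next step with parameter $\tau$.
The resulting data $(u',m',z',K')$ represent the potential
\begin{equation}
\phi\mapsto(R_{e^t}V^0)(S_s\phi/\eps_{j+1}),\qquad
s=L/\sqrt\tau\in[1,L].\label{pot}
\end{equation}

\emph{Logarithm.} We use the Mayer expansion in the following form
\cite{KP,U}. Suppose that a gas of disjoint polymers has activities with
$\sum_{X\supset B}e^{2|X|}|k(X)|\le\Sigma\le1$ for all $B$. Then the
logarithm of its partition function is $\sum_Xv(X)$, where $v(X)$ is an
absolutely convergent power series in the $k(Y)$, $Y\subset X$, and
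$\sum_{X\supset B}e^{|X|}|v(X)|\le\Sigma$. The same holds with suprema
over a parameter.

We apply this to $k(X)=K'(X)/I'^X$ on the ball $\|\phi\|_X<1$. There
$|k(X)|\le C^{|X|}|K'(X)|_X$, so for large $L$ we can take
$\Sigma=\|K'\|$. On a torus, the $n$--th vertex of (\ref{pot}) is
therefore
\begin{equation}
24u'\delta_{n,4}+2\big(m'+p_1\!\cdot\!z'p_1\big)\delta_{n,2}
-\sum_{X\supset B}\frac1{|X|}\,
v(X)^{(n)}(0)\big[e^{ip_1x},\dots,e^{ip_nx}\big].\label{vert}
\end{equation}
It equals $\eps_{j+1}^{-n}s^{4-n}V_n^\Lambda(p/s,t)$. We use the same
formula on $\R^4$ to define $V_n(p,t)$.

By Cauchy's estimate, the sum in (\ref{vert}) is at most
$n^n\|K'\|\prod(1+|p_i|)^3$. On $\R^4$ this remains true for
$\sum|\mathrm{Im}\,p_i|\le\frac12$, since $\sum p_i=0$ and
$\mathrm{diam}\,X\le2|X|$. This proves (\ref{ap}), and the same bound for
the torus vertices at real momenta.

The tails of the sum are uniformly small, and each term converges by
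Lemma \ref{cont}. This gives the thermodynamic limit and the continuity.
Dominated convergence carries (\ref{flow}) from the tori to $\R^4$, and
analytic continuation extends it to the tube.

\emph{Rotations.} If $O\in O(4)$ has rational entries, choose $\cL_0$
such that $\cL_0$ and $O\cL_0$ both lie in $\Z^4$. The two tori are
isometric, and the limit does not depend on $\cL_0$. Hence
$V_n(Op,t)=V_n(p,t)$. Such $O$ are dense in $O(4)$, so $V_n(t)\in\cB_n$.

\emph{Induction.} At $t=t_{j+1}$, (\ref{vert}) and (\ref{Ki}) show that
$24u'$, $2m'$ and $2z'$ differ by at most $C_L\eps_{j+1}^{1/2}$ from
$\lambda/\gb$, $\mu/\gb^{1/2}$ and $\zeta/\gb^{1/2}$ times the unit
matrix. So if (H) holds at $t_{j+1}$, the next data are admissible.
\end{proof}

\subsection{Tuning}

Assume (H) on $[0,T]$. The $O$--terms below are taken in $\cB_n$. They
may depend on $L$, $M$ and $n$, but not on $T$ or the bare parameters. A
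dot denotes $\dd/\dd t$.

\begin{lem}\label{second}
Put $\cE=\gb^{5/2}+\gb^2e^{-t}$. On $[0,T]$ all $W_n$ are $O(\gb^2)$, and
\begin{equation}
\dot\nu=2\nu+O(\gb^2),\qquad\dot\lambda=-b\lambda^2+O(\cE),\qquad
\dot\zeta=c\lambda^2+O(\cE),\label{ode}
\end{equation}
where $c$ is an absolute constant.
\end{lem}

\begin{proof}
The remainders vanish at $t=0$, and $\Delta$ maps constants to constants.
So (\ref{flow}) and Lemma \ref{lemops} give
\begin{equation}
\|W_n(t)\|\le O(1)\int_0^t\dd s\,e^{-2(t-s)}
\big(\|W_{n+2}(s)\|+\|Q_n(s)\|\big).\label{W}
\end{equation}
Since $\gb(s)\le(1+t-s)\,\gb(t)$, this integral preserves bounds
$O(\gb^r)$ and $O(\cE)$.

By (\ref{ap}), $V_n=O(\gb^{n/4})$. Then (\ref{W}) and (H) give
$V_2=O(\gb)$, so all $Q_n$ are $O(\gb^2)$. Hence $W_n=O(\gb^2)$, by
(\ref{ap}) for $n\ge8$ and then by (\ref{W}) for $n=6,4,2$. Now
$Q_8=O(\gb^3)$ and $W_{10}=O(\gb^{5/2})$ give $W_8=O(\gb^{5/2})$.

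The couplings obey
\[
\dot\mu=2\mu+J_2(0),\qquad\dot\zeta=\partial_{p^2}J_2(0),\qquad
\dot\lambda=J_4(0),
\]
with $J_2=\omega\lambda+O(\gb^2)$ and $J_4=O(\gb^2)$. This proves the
equation for $\nu$, and shows that $\dot\lambda$ and $\dot\zeta$ are
$O(\gb^2)$.

Thus in a quadratic term under the integral (\ref{flow}), we may evaluate
$\lambda$ and $\zeta$ at time $t$ and extend the integral to
$s=-\infty$, with an error $O(\cE)$. Put
\[
G(p)=\frac{1-e^{-p^2}}{p^2}
=2\int_0^\infty\dd s\,e^{-2s}\exp(-e^{-2s}p^2).
\]
From $J_6=-\lambda^2\sum_{|\pi|=3}e^{-p_\pi^2}+O(\gb^{5/2})$ we obtain
\[
W_6=-\frac{\lambda^2}{2}\sum_{|\pi|=3}G(p_\pi)+O(\cE).
\]
Using $\mu=-\omega\lambda/2+O(\gb^{3/2})$, it follows that
\begin{multline*}
J_4=-\lambda^2\Big\{\omega\sum_i\big(G(p_i)-e^{-p_i^2}\big)
+\sum_{i<k}\int\dq\,e^{-q^2}G(p_i+p_k+q)\Big\}\\
-2\lambda\zeta\sum_ip_i^2e^{-p_i^2}+O(\cE).
\end{multline*}
At $p=0$ the first sum vanishes, and each of the six integrals equals
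$\omega/2$. This is the equation for $\lambda$. One more integration
gives
\[
W_4=\lambda^2F-\lambda\zeta\sum_i\big(1-e^{-p_i^2}\big)+O(\cE),
\]
with a function $F$ that is independent of all parameters. Insert this in
$J_2=\omega\lambda+\Delta W_4-2e^{-p^2}V_2^2$ and differentiate in $p^2$.
Apart from multiples of $\lambda^2$ and $O(\cE)$, the loop term gives
$-2\omega\lambda\zeta$, and the last term gives
$-4\mu\zeta=2\omega\lambda\zeta+O(\cE)$. These cancel.
\end{proof}

\begin{lem}\label{tune}
Let $M=(4|c|+1)/b$. For small $\lambda_0$ there are $\mu_0,\zeta_0$ such
that (H) holds for all $t\ge0$.
\end{lem}

\begin{proof}
While (H) holds, (\ref{ode}) gives
$\dd\lambda^{-1}/\dd t=b+O(\gb^{1/2}+e^{-t})$. Hence
$\lambda/\gb=1+O(\lambda_0^{1/2})$, and the first condition in (H) holds
strictly. The other two say that
\[
x(t)=\Big(\frac{\nu}{\gb^{3/2}},\ \frac{\zeta}{(M+e^{-t})\gb}\Big)
\]
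lies in the square $[-1,1]^2$. The point $x(0)$ is an affine bijective
function of $(\mu_0,\zeta_0)$.

Every side of the square is crossed strictly outwards. If
$|\nu|=\gb^{3/2}$, then
\[
\frac{\dd}{\dd t}\big(|\nu|-\gb^{3/2}\big)\ge2\gb^{3/2}-O(\gb^2)>0 .
\]
If $|\zeta|/\gb=M+e^{-t}$, then $\dot{\gb}=-b\gb^2$ and the choice of $M$
give
\[
\frac{\dd}{\dd t}\Big(\frac{|\zeta|}{\gb}-e^{-t}\Big)
\ge\gb\big(1-O(\gb^{1/2})\big)+e^{-t}\big(1-O(\gb)\big)>0 .
\]

Suppose that every orbit starting in the square leaves it. By Lemma
\ref{apriori}, the orbit and its neighbours exist somewhat beyond the
exit time and depend continuously on $x(0)$. Since the crossing is
strict, the exit time and the exit point are continuous functions of
$x(0)$. Points of the boundary leave at once. We would obtain a
retraction of the square onto its boundary, which is impossible.
\end{proof}

Fix such $\mu_0,\zeta_0$. By (\ref{ode}), $\lambda(t)$ decreases strictly
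to zero for large $t$. Equation (\ref{flow}) expresses $\dot V_n$ through
the vertices and their momentum derivatives, so the vertices are smooth
in $t$. In the variable $g=\lambda(t)$, (\ref{flow}) becomes (\ref{pair})
and (\ref{ap}) becomes (\ref{A}). This proves (A).

\subsection{Expansion to all orders}

Let $\cP_r$ be the class of functions of $t$ of the form
$P(\lambda,\zeta)+O(\gb^r)$ as $t\to\infty$. Here $P$ is a polynomial
with only terms of degree at least two, and with coefficients in $\R$ or
in $\cB_n$.

\begin{lem}\label{all}
For every integer $r\ge2$, the functions $W_n$, $\nu$, $\dot\lambda$ and
$\dot\zeta$ belong to $\cP_r$. For $r\ge3$, the polynomials for
$\dot\lambda$ and $\dot\zeta$ can be chosen with quadratic parts
$-b\lambda^2$ and $c\lambda^2$.
\end{lem}

\begin{proof}
The function $\nu$ is bounded, so
$\nu(t)=-\int_t^\infty e^{2(t-s)}(\dot\nu-2\nu)(s)\,\dd s$. With Lemma
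\ref{second} this gives the case $r=2$.

Assume the claim for $r$. Each $V_n$ is a linear function of
$(\lambda,\zeta)$ plus an element of $\cP_r$. Hence $Q_n\in\cP_{r+1}$.

We show that the map $f\mapsto\int_0^tT_{t-s}f(s)\,\dd s$ preserves
$\cP_{r+1}$ on remainders. It preserves the error term, as in (\ref{W}).
Let $m(t)$ be a monomial in $(\lambda,\zeta)$ of degree $d\ge2$, let $F$
be a remainder, and put $F_1=\int_0^\infty T_sF\,\dd s$. Integration by
parts gives
\[
\int_0^tm(s)\,T_{t-s}F\,\dd s
=m(t)F_1-m(0)\,T_tF_1-\int_0^t\dot m(s)\,T_{t-s}F_1\,\dd s .
\]
The middle term is $O(e^{-2t})$, which is smaller than every power of
$\gb$. By the induction hypothesis, $\dot m$ is a polynomial with terms
of degree at least $d+1$, up to $O(\gb^{r+1})$. Finitely many repetitions
prove the assertion.

For $n\ge4(r+1)$, (\ref{ap}) gives $W_n\in\cP_{r+1}$ with the zero
polynomial. Descending in $n$ with (\ref{flow}), we obtain
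$W_n\in\cP_{r+1}$ for all $n$. Then $\dot\lambda$, $\dot\zeta$ and
$\dot\nu-2\nu$ lie in $\cP_{r+1}$. The same integration by parts, applied
to the integral from $t$ to $\infty$, gives $\nu\in\cP_{r+1}$.

The quadratic parts of the polynomials arise only from the linear parts
of $V_2$ and $V_4$. They vanish for $n\ge8$, and for $n\le6$ they are the
ones computed in Lemma \ref{second}.
\end{proof}

It remains to eliminate $\zeta$. Suppose that $\zeta$ is a polynomial in
$g$ up to $O(g^k)$. This is true for $k=1$. By Lemma \ref{all}, $\zeta$
enters $\dot\lambda$ and $\dot\zeta$ only through terms of degree at
least three. So both are polynomials in $g$ up to $O(g^{k+2})$, and
$\dd\zeta/\dd g=\dot\zeta/\dot\lambda$ is a polynomial up to $O(g^k)$.
Since $\zeta\to0$ as $g\to0$, integration improves $k$ to $k+1$. Hence
$\zeta$, $\beta$ and all $V_n\in\cB_n$ have asymptotic power series in
$g$.

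By (\ref{pair}), $\partial V_n/\partial g$ has an asymptotic Laurent
series at each momentum. Integration shows that this is the termwise
derivative of the series for $V_n$. So the series solve (\ref{pair})
formally.

We check the properties listed in Section 3. The coefficients lie in
$\cB_n$, which gives the symmetries, the smoothness and the growth bound.
The first order has the required form because $W_n=O(g^2)$. By (\ref{A}),
$V_{n,r}=0$ for $n>4r$. For $n>2r+2$, induction on $r$ and downwards on
$n$ reduces (\ref{pair}) to $\{\sum p_i\partial_{p_i}+n-4\}V_{n,r}=0$,
whose only smooth solution is zero. By the uniqueness theorem of
\cite{W}, the series are those of the formal trajectory. This proves (B).

\section{$\beta$--function}

We now prove (C). Put $\tau=e^{2t}$, and undo the rescaling by writing
$V_n(p,t)=\tau^{(4-n)/2}\,\cV_n(p/\sqrt\tau,\tau)$. The flow equation
becomes
\begin{equation}
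2\,\frac{\partial\cV_n}{\partial\tau}=\Delta_\tau\cV_{n+2}-Q_{n,\tau},
\label{unres}
\end{equation}
where the Gaussians in (\ref{ops}) are replaced by $e^{-\tau q^2}$ and
$e^{-\tau p_\pi^2}$. If $\cV$ solves (\ref{unres}), then so does
\[
\cV_n^\sigma(p,\tau)=e^{-\sigma\sum p_i^2}\,\cV_n(p,\tau+2\sigma).
\]
Indeed, the two ends of an internal line with momentum $q$ supply the
factor $e^{-2\sigma q^2}$, which shifts $\tau$ to $\tau+2\sigma$. The
solution $\cV^\sigma$ is the thermodynamic limit obtained from the bare
potential $V^0(e^{\sigma\nabla^2}\psi)$ and the covariance
$\int_{1-2\sigma}^\tau\dd\alpha\,e^{-\alpha p^2}$.

Rescale $\cV^\sigma$, and again use the quartic vertex at zero momentum
as the coupling. Let $t(g)$ be the inverse function of $\lambda(t)$, and
put $x=2\sigma e^{-2t(g)}$. The new solution reaches the coupling $g$ at
$\tau=(1-x)e^{2t(g)}$. This gives the scaling pair
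\begin{align*}
\beta^\sigma(g)&=(1-x)\,\beta(g),\\
V_n^\sigma(p,g)&=(1-x)^{(4-n)/2}
\exp\Big(-\frac{x\sum p_i^2}{2(1-x)}\Big)\,
V_n\Big(\frac{p}{\sqrt{1-x}},\,g\Big).
\end{align*}
Integrating $\dd t/\dd g=1/\beta(g)$ with the help of (B), we find
\[
t(g)=\frac1{bg}-\frac{\beta_3}{b^2}\log g+\mathrm{const.}+O(g).
\]
Hence $x=\sigma c_*g^{2\beta_3/b^2}e^{-2/(bg)}(1+O(g))$ with $c_*>0$. As
$x$ is smaller than every power of $g$, the asymptotic expansions are
unchanged. The proof of the Theorem is complete.\hfill$\Box$

\medskip
The vertices at a given $g$ determine $\beta(g)$ through
$\beta=J_4(0)$. So different values of $\sigma$ give disjoint curves, and
not different parametrizations of one curve.

The other choices of coupling allowed in \cite{W} are covered too. By
Borel's lemma, every formal series $g+O(g^2)$ is the Taylor series of a
smooth function. Reparametrizing with this function gives an exact
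scaling pair with the corresponding expansion.

\section{Conclusions}

Within perturbation theory, the state of the art for $\phi^4_4$ includes
factorial bounds on the coefficients, due to de Calan and Rivasseau
\cite{dCR} and, with flow equations, to Kopper \cite{K1}. Such bounds do
not by themselves produce a solution of the flow. Outside perturbation
theory, the flow equations have been treated in the mean field
approximation \cite{KW} and in a second order refinement of it
\cite{Bo}. Kopper \cite{K2} has studied asymptotically free solutions of
the scalar flow equations. Abdesselam \cite{Ab} constructed a complete
discrete trajectory between two fixed points in a three dimensional model
with a modified propagator. Theorem \ref{main} gives the infrared free
trajectory of the local four dimensional model, with its full momentum
dependence.

Renormalization invariance thus has non--perturbative solutions, but does
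not single one out. The ambiguity exhibited in (C) comes from a linear
redefinition of the field. Its size $e^{-2/(bg)}$ is the one that Parisi
\cite{Pa} associated with operators of dimension six and with the first
ultraviolet renormalon. We do not prove that this is the largest possible
ambiguity, and we make no statement about the Borel transform.

Our construction uses a bare potential, although no order of the
expansion depends on it. The curve is obtained on a bounded interval of
couplings and is invariant in the infrared direction. It does not define
a theory without ultraviolet cutoff, and so does not conflict with
triviality \cite{ADC}. The growth of the constants $C_{n,k}$ in (B) with
$k$ remains to be determined.

\end{document}
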